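\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hua}{\mathcal{H}}
\newcommand{\Meff}{M_\mathrm{eff}}
\newcommand{\BmL}{\ensuremath{B\!-\!L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{\Large{The Many--Singlet Limit of the Heterotic Seesaw}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heterotic orbifolds realize the seesaw with up to $\mathcal{O}(100)$ right--handed neutrinos. How the light masses depend on this number $N$ and on the texture of the couplings has been addressed by estimates and numerical scans. We solve the large--$N$ limit for every Majorana texture whose entries are independent Gaussians with non--zero variances of bounded cross ratio, and for every Yukawa matrix of rank three. We prove that the light mass matrix is $-v_u^2\,\Gamma^{1/2}Z\,(\Gamma^{1/2})^T$, where $Z$ has a parameter--free limiting density proportional to $\det(1+ZZ^\dagger)^{-4}$. The $3\times3$ matrix $\Gamma$ is found by rescaling the texture to doubly stochastic form. When all singlets couple, the seesaw scale falls like $N^{-1/2}$. For flavour--blind $\Gamma$, normal ordering has probability $500-720\ln2\simeq0.93$. Exact texture zeros can make the scale fall faster than $N^{-2}$.
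\end{abstract}

\maketitle

Small neutrino masses have a simple origin in the exchange of heavy gauge singlets \cite{seesaw}. With $N$ singlets $\nu_j$, three lepton doublets $\ell_a$ and the Higgs doublet $\phi^u$, the superpotential
\begin{equation}
 W~=~Y_{aj}\,\phi^u\ell_a\,\nu_j+\tfrac12 M_{ij}\,\nu_i\,\nu_j
\end{equation}
generates the light mass matrix
\begin{equation}\label{eq:Meff}
 \Meff~=~-v_u^2\,Y M^{-1}Y^T\;,\qquad v_u=\langle\phi^u\rangle\;.
\end{equation}
Its overall size, $v_u^2/M_*$, defines the effective seesaw scale. Oscillation data put $M_*$ two to three orders of magnitude below the string scale $M_\mathrm{str}$.

Buchm\"uller, Hamaguchi, Lebedev, Ramos-S\'anchez and Ratz showed that heterotic orbifolds supply both $Y$ and $M$, and that $N$ is large \cite{BHLRR} (see also \cite{road}). String selection rules fix the powers of singlet vacuum expectation values (VEVs) in each entry, so the two matrices are known as textures. These authors evaluated Eq.~\eqref{eq:Meff} for a texture with $N=39$. They described the effect of the multiplicity by $M_*\propto N^{-x}$ with $0<x<2$, and left both $x$ and the flavour structure to be found case by case.

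The obstacle to a general answer is the inverse of a large structured matrix. Ellis and Lebedev estimated $x=2$ for coherent contributions, $x=1$ for entries of similar size with random phases, and $x=\frac12$ for nearly diagonal $M$ \cite{EL}. Feldstein and Klemm found numerically that many singlets wash out Yukawa hierarchies and favour normal ordering \cite{FK}. Heeck scanned the anarchic ensemble \cite{anarchy} as a function of $N$ and discussed its limit qualitatively \cite{Heeck}. Analytic work has concentrated on anarchy with equal numbers of doublets and singlets \cite{BT,FGM}, where the mass distribution is given by a multiple integral. The limit of many singlets at fixed number of doublets is mentioned as a further direction in \cite{BT}.

In this letter we determine the full distribution of $\Meff$ in that limit. The result holds for textures with no symmetry or block structure, and it reduces the inversion of $M$ to a system of quadratic equations for $N$ positive numbers. We state it, prove it, and then apply it to three patterns of selection rules.

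Each entry of $M$ is a sum of monomials in the singlet VEVs, with coefficients that are rarely computed. We model these coefficients as independent, centred, circular complex Gaussian variables. The entries $M_{ij}$ with $i\le j$ are then variables of the same kind, with
\begin{equation}\label{eq:cov}
 \Ex\,M_{ij}\bar M_{kl}~=~\sigma_{ij}^2\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\;.
\end{equation}
The symmetric array $\sigma_{ij}$ is the texture. It can include all orders of the superpotential, unequal VEVs and moduli--dependent prefactors. We require that every entry is generated at some order, and that
\begin{equation}\label{eq:cross}
 0~<~\sigma_{ij}^2\,\sigma_{kl}^2~\le~\kappa\;\sigma_{il}^2\,\sigma_{kj}^2
\end{equation}
for all indices and some $\kappa\ge1$. For example, let $\sigma_{ij}=M_\mathrm{str}\,s^{\,q_i+q_j+n_{ij}}$ with a VEV $s<1$ in string units, arbitrary $q_i$ and $0\le n_{ij}\le n_0$. Then $\kappa=s^{-4n_0}$ will do. Thus $\kappa$ restricts only the part of the hierarchy that does not factorize.

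By Sinkhorn's theorem \cite{Sinkhorn}, the equations
\begin{equation}\label{eq:sink}
 d_i\sum_{j}\sigma_{ij}^2\,d_j~=~1\;,\qquad i=1,\dots,N\;,
\end{equation}
have a unique positive solution. They are also the zero--energy form of the Dyson equation for random matrices with a variance profile \cite{KR}. We define
\begin{equation}\label{eq:Gamma}
 \Gamma~=~YDY^\dagger\;,\qquad D=\diag(d_1,\dots,d_N)\;.
\end{equation}
On complex symmetric $n\times n$ matrices, let $\Hua_n$ be the probability measure
\begin{equation}\label{eq:Hua}
 \Hua_n(\mathrm{d}Z)~\propto~\det(1+ZZ^\dagger)^{-n-1}\prod_{a\le b}\mathrm{d}^2Z_{ab}\;.
\end{equation}

{\bf Theorem.} {\it Fix $\kappa$ and let $N\to\infty$ along any sequence of textures obeying \eqref{eq:cross}. Let $Y$ be any $3\times N$ matrix of rank three, either fixed or random and independent of $M$. Then the matrix $Z$ defined by
\begin{equation}\label{eq:main}
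 \Meff~=~-v_u^2\;\Gamma^{1/2}\,Z\,(\Gamma^{1/2})^T
\end{equation}
converges in distribution to $\Hua_3$.}

The measure \eqref{eq:Hua} is classical \cite{Hua}. Symmetric matrices form an open dense chart of the compact space $\mathrm{USp}(2n)/\mathrm{U}(n)$, on which the generators of $\mathrm{USp}(2n)$ act as
\begin{equation}\label{eq:gen}
 \delta Z~=~\bar B+ZBZ+AZ+ZA^T\;,
\end{equation}
with $B=B^T$ and $A=-A^\dagger$. This changes $\ln\det(1+ZZ^\dagger)$ by $2\,\mathrm{Re}\Tr BZ$ and the logarithm of the volume element by $n+1$ times as much, so $\Hua_n$ is invariant. The Hermitian counterpart of the theorem is the matrix Cauchy law for blocks of a resolvent, derived in \cite{Brouwer,FKN} for basis--independent ensembles. A texture destroys basis independence. The content of the theorem is that the symmetry \eqref{eq:gen} emerges nevertheless, with the normalization \eqref{eq:Gamma}.

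The theorem fixes the seesaw scale including its coefficient. An $\mathrm{USp}(2)$ subgroup acts on $Z_{11}$ alone, so this entry has the law $\Hua_1$. Together with invariance under $Z\to UZU^T$, $U\in\mathrm{U}(3)$, this gives
\begin{equation}\label{eq:median}
 \Prob\Big(|(\Meff)_{aa}|>t\,v_u^2\,\Gamma_{aa}\Big)~\longrightarrow~\frac{1}{1+t^2}\;.
\end{equation}
In the limit, $v_u^2\Gamma_{aa}$ is therefore the median of the diagonal entry, and we may set
\begin{equation}\label{eq:Mstar}
 M_*^{-1}~=~\max_a\sum_j d_j\,|Y_{aj}|^2\;.
\end{equation}
By Eq.~\eqref{eq:main} every entry is of order $v_u^2\sqrt{\Gamma_{aa}\Gamma_{bb}}$. The light texture thus always factorizes, whatever the heavy one looks like. The texture found in \cite{BHLRR} has this form, with $\sqrt{\Gamma_{aa}}\propto(1,s,s)$.

Suppose that the $\sigma_{ij}$ stay between two positive constants. Then $d_j$ is of order $N^{-1/2}$, by Eq.~\eqref{eq:S} below. If about $N^\gamma$ singlets have Yukawa couplings of order one and the others have none, Eq.~\eqref{eq:Mstar} gives
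\begin{equation}\label{eq:x}
 x~=~\gamma-\tfrac12\;.
\end{equation}
When all singlets couple, $x=\frac12$, even if the entries of $Y$ have equal phases. The estimate $x=1$ of \cite{EL} would require the entries of $M^{-1}$ to be independent of $N$, whereas they decrease like $N^{-1/2}$. When only a few singlets couple, $x=-\frac12$, and the multiplicity raises the seesaw scale.

We now prove the theorem. The matrix $D^{1/2}MD^{1/2}$ obeys \eqref{eq:cov} with $\sigma_{ij}^2$ replaced by $S_{ij}=d_i\sigma_{ij}^2d_j$. The matrix $S$ is symmetric, has unit row sums and still obeys \eqref{eq:cross}. Summing \eqref{eq:cross} and its reversed form over $k$ and $l$, we find
\begin{equation}\label{eq:S}
 \kappa^{-1}~\le~N S_{ij}~\le~\kappa\;.
\end{equation}
Until the end of the proof, $M$ denotes the rescaled matrix and $G=M^{-1}$. The rows $p_a^T$ of $\Gamma^{-1/2}YD^{1/2}$ are orthonormal, and $Z_{ab}=p_a^TGp_b$. By conditioning on $Y$ we may take the $p_a$ to be fixed. We write
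\begin{equation}
 R_{ij}=S_{ij}-1/N\;,\qquad |R_{ij}|\le\kappa/N\;.
\end{equation}
Positive constants $C,c$ depend only on $\kappa$, and $\|\cdot\|$ is the Euclidean norm for both vectors and matrices. A quantity is called tight if it is bounded in probability, uniformly in $N$, $S$ and the fixed vectors involved.

The proof rests on a Ward identity for the generators \eqref{eq:gen}. To control its error terms we first bound $G$, and then show that $G$ spreads a vector evenly over the singlets.

{\it Size of the inverse.} Let $\Lambda$ be the distance from $G$ to the matrices of rank at most one.

{\bf Lemma 1.} {\it For a fixed unit vector $v$ and $L\ge1$,
\begin{equation}\label{eq:tail}
 \Prob\big(\|Gv\|^2>NL\big)~\le~C\,L^{-1/5}\;.
\end{equation}
Moreover, $\|G\|/N$ and $|v^TGv|\,\Lambda/N$ are tight.}

We follow the strategy used for Hermitian matrices in \cite{APSSS}. By \eqref{eq:S} we can write $M=M_0+M_1$ with independent terms, where $M_1$ has the constant variance profile $t=1/(\kappa N)$. Condition on $M_0$. The law of $M_1$ is invariant under $M_1\to UM_1U^T$ for unitary $U$, so we may take $v$ to be the first basis vector. Let $M'$ be $M$ without its first row and column, and condition on $G'=M'^{-1}$ as well. The rest of the first column is $y=y_0+\sqrt t\,g$, with $y_0$ fixed and $g$ a standard Gaussian vector. With $q=M_{11}-y^TG'y$, block inversion gives
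\begin{equation}
 v^TGv=\frac1q\;,\qquad \|Gv\|^2=\frac{1+\|G'y\|^2}{|q|^2}\;.
\end{equation}
The numerator has mean $\mathcal{A}=1+\|G'y_0\|^2+t\|G'\|^2$, while
\begin{equation}
 \Ex|q|^2\ge 2t+4t\|G'y_0\|^2+2t^2\|G'\|^2\ge2t\mathcal{A}\;.
\end{equation}
The Carbery--Wright inequality \cite{CW} states that a real polynomial $F$ of degree at most two in Gaussian variables obeys $\Prob(|F|\le\epsilon\sqrt{\Ex F^2})\le C\sqrt\epsilon$. Applied to the real or imaginary part of $q$, it yields
\begin{equation}\label{eq:CW}
 \Prob\big(t\mathcal{A}/|q|^2>L\big)~\le~C\,L^{-1/4}\;.
\end{equation}
Use this at level $L^{4/5}$, and Markov's inequality for the numerator at level $L^{1/5}\mathcal{A}$. This proves \eqref{eq:tail}.

The matrix $G$ differs from $G'$, padded with zeros, by a matrix of rank one. Hence $t\mathcal{A}\ge t^2\|G'\|^2\ge t^2\Lambda^2$, and \eqref{eq:CW} shows that $|v^TGv|\Lambda/N$ is tight. Finally, let $p$ be an independent Gaussian vector with covariance $1/N$. Given $G$, the second moment of $\|Gp\|^2$ is at most twice its squared mean. By the Paley--Zygmund inequality, $\|Gp\|^2\ge\|G\|^2/(2N)$ with probability at least $\frac18$. Since $\|Gp\|^2/N$ is tight by \eqref{eq:tail}, so is $\|G\|/N$. \hfill$\square$

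{\it Equipartition.} The texture will enter the Ward identity only through the form
\begin{equation}
 T_v(X,X',X'')~=~\sum_{ij}v_iX_i\,R_{ij}\,X'_j\bar X''_j\;.
\end{equation}

{\bf Lemma 2.} {\it Let $v,w$ be fixed unit vectors, $X=Gw$ and $r=\|X\|^2/N$. With probability at least $1-CN^{-4}$,}
\begin{equation}\label{eq:T}
 |T_v(X,X,X)|~\le~C\,N^{-1/2}(\ln N)^5\;r^{3/2}\;.
\end{equation}

We bound the law of $X$ by a power of $N$ times a simple reference measure, for which \eqref{eq:T} fails with a probability smaller than any power. We may assume $N\ge2\kappa$.

(i) We begin with the determinant. Two permutations give the same monomial in $\det M$ exactly when they differ by reversing cycles. Using also $\Ex|M_{ij}|^4=2S_{ij}^2$ for $i\ne j$ and $\Ex|M_{ii}|^2=2S_{ii}$, one finds
\begin{equation}
 \Ex|\det M|^2~=~\sum_\pi 2^{\,\mathrm{cyc}(\pi)}\prod_i S_{i\pi(i)}\;,
\end{equation}
where $\mathrm{cyc}(\pi)$ is the number of cycles. Draw $\pi$ with weight $\prod_iS_{i\pi(i)}$ and reveal it one value at a time, following its cycles. Exchanging two images changes the weight by a factor of at most $\kappa$. When $m$ images remain, the current cycle therefore closes with conditional probability at most $\kappa/m$. So the mean of $2^{\mathrm{cyc}(\pi)}$ is at most $\prod_{m\le N}(1+\kappa/m)\le(eN)^\kappa$.

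The total weight is the permanent of $S$. With $m=\lfloor N/\kappa\rfloor$, each row of $mS$ is a convex combination of vectors with $m$ ones and $N-m$ zeros. Br\'egman's theorem \cite{Bregman} bounds the permanent of a matrix with such rows by $(m!)^{N/m}$. By multilinearity (cf.~\cite{Barvinok}),
\begin{equation}
 \per S~\le~(m!)^{N/m}m^{-N}~\le~e^{-N}(eN)^{2\kappa}\;.
\end{equation}
Hence the event $\mathcal{D}$ on which
\begin{equation}
 |\det M|^2\le e^{-N}N^C\;,\qquad N^{-6}\le r\le N^{20}
\end{equation}
has probability at least $1-CN^{-4}$. The bounds on $r$ follow from \eqref{eq:tail} and from $1\le\|M\|\,\|X\|$, $\Ex\|M\|^2\le2N$.

(ii) Next we use an argument of Kac--Rice type \cite{AW}. Given $M$, the vector $G(w+\sqrt\epsilon\,g)$ has density $|\det M|^2(\pi\epsilon)^{-N}e^{-\|M\xi-w\|^2/\epsilon}$ at $\xi\in\mathbb{C}^N$. The vector $M\xi$ is a centred circular Gaussian with covariance
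\begin{equation}
 \Sigma_{ik}~=~\delta_{ik}\sum_jS_{ij}|\xi_j|^2+\bar\xi_i\,S_{ik}\,\xi_k\;.
\end{equation}
The average of $(\pi\epsilon)^{-N}e^{-\|M\xi-w\|^2/\epsilon}$ is the density of $M\xi+\sqrt\epsilon\,g$ at $w$, which is at most $\pi^{-N}/\det\Sigma$. Letting $\epsilon\to0$ and using Fatou's lemma on open sets, we obtain
\begin{equation}\label{eq:KR}
 \Prob(X\in\mathrm{d}\xi,\ \mathcal{D})~\le~e^{-N}N^C\,\frac{\mathrm{d}^{2N}\xi}{\pi^N\det\Sigma}\;.
\end{equation}
Write $\xi_j=\sqrt{r\rho_j}\,e^{i\theta_j}$, with $\rho$ in the simplex $\rho_j>0$, $\sum_j\rho_j=N$. Put $h=S\rho$ and $P_{ik}=S_{ik}\rho_k/h_i$. Then
\begin{equation}
 \det\Sigma~=~r^N\det(1+P)\prod_ih_i\;.
\end{equation}
By \eqref{eq:S} we have $\kappa^{-1}\le h_i\le\kappa$, and $P$ is a stochastic matrix with
\begin{equation}\label{eq:P}
 \kappa^{-2}\rho_k/N~\le~P_{ik}~\le~\kappa^2\rho_k/N\;.
\end{equation}
It is similar to a real symmetric matrix. The lower bound in \eqref{eq:P} implies that, apart from a simple eigenvalue 1, its eigenvalues obey $|\lambda|\le1-\kappa^{-2}$. Thus $\ln(1+\lambda)\ge\lambda-\kappa^2\lambda^2$ for all eigenvalues. Since $\Tr P\ge0$ and $\Tr P^2\le\kappa^4$, we get $\det(1+P)\ge e^{-\kappa^6}$.

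The simplex has volume $N^N/N!\le e^N$ in the coordinates $\rho_1,\dots,\rho_{N-1}$. Let $\mathrm{d}\rho$ and $\mathrm{d}\theta$ denote the uniform probability measures on the simplex and on the phases. The right--hand side of \eqref{eq:KR} is then at most
\begin{equation}\label{eq:dom1}
 N^C\;\frac{\mathrm{d}r}{r}\;\mathrm{d}\theta\;\frac{\mathrm{d}\rho}{\prod_ih_i}\;.
\end{equation}

(iii) A change of variables removes the product. Define
\begin{equation}
 \beta_j=\sum_i\frac{S_{ij}}{h_i}\;,\qquad\omega_j=\rho_j\beta_j=\sum_iP_{ij}\;.
\end{equation}
The vector $\omega$ lies in the same simplex. It is the gradient of $\sum_i\ln(S\rho)_i$ with respect to $\ln\rho$, and the Hessian is
\begin{equation}
 H~=~\diag(\omega)-P^TP~=~\diag(\omega)\,(1-Q)\;.
\end{equation}
The matrix $Q$ is similar to a positive semidefinite one. Its rows are convex combinations of the rows of $P$, so it is stochastic and obeys \eqref{eq:P}. Its eigenvalues other than 1 therefore lie in $[0,1-\kappa^{-2}]$, and $\Tr Q\le\kappa^2$. Writing $\det'$ for the product of non--zero eigenvalues, we conclude that $\det'(1-Q)\ge e^{-\kappa^4}$. Also, $H$ is positive definite on the complement of the constant vector, so $\rho\mapsto\omega$ is injective.

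Since $H$ is symmetric with zero row sums, its principal minors of order $N-1$ have a common value $H_0$. The Jacobian of $\rho\mapsto\omega$ on the simplex is $\det'[H\diag(\rho)^{-1}]=NH_0/\prod_j\rho_j$. In the same way, $\det'(1-Q)=NH_0/\prod_j\omega_j$. The Jacobian thus equals $\det'(1-Q)\prod_j\beta_j$, and \eqref{eq:dom1} is at most
\begin{equation}\label{eq:dom2}
 N^C\;\frac{\mathrm{d}r}{r}\;\mathrm{d}\theta\;e^{-J}\,\mathrm{d}\omega\;,\qquad J=\sum_j\ln(h_j\beta_j)\;.
\end{equation}
The numbers $u_i=1/h_i$ and $\beta_j$ lie in $[\kappa^{-1},\kappa]$, so
\begin{equation}
 \ln u_i\le\ln\beta_j+\frac{u_i-\beta_j}{\beta_j}-\frac{(u_i-\beta_j)^2}{2\kappa^2}\;.
\end{equation}
Multiply by $S_{ij}$ and sum over $i$ and $j$. The linear term cancels, and with $u_0=\sum_iu_i/N$ we obtain
\begin{equation}\label{eq:J}
 J~\ge~\frac{1}{2\kappa^3}\sum_j(\beta_j-u_0)^2\;.
\end{equation}

(iv) Under $\mathrm{d}\omega$, the $\omega_j$ are independent unit exponential variables divided by their average. Let $l=\ln N$. The rows of $R$ sum to zero, so Bernstein's inequality and a union bound show that
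\begin{equation}
 J\le l^2\;,\quad\max_j\omega_j\le l^2\;,\quad\max_i|(R\omega)_i|\le l/\sqrt N
\end{equation}
hold outside a set of $e^{-J}\mathrm{d}\omega$--measure $Ce^{-cl^2}$. Where they hold, $\rho_j\le\kappa l^2$. Moreover, from $\rho_j=\omega_j/u_0+\omega_j(\beta_j^{-1}-u_0^{-1})$, Eq.~\eqref{eq:J} and the Cauchy--Schwarz inequality,
\begin{equation}
 |(R\rho)_i|~\le~\frac{\kappa\,l}{\sqrt N}+\frac{\kappa^3l^2}{N}\sum_j|\beta_j-u_0|~\le~\frac{C\,l^3}{\sqrt N}\;.
\end{equation}
Now $T_v=r^{3/2}\sum_iv_i\sqrt{\rho_i}\,(R\rho)_i\,e^{i\theta_i}$, and the coefficients of the phases have Euclidean norm at most $Cl^4/\sqrt N$. By Hoeffding's inequality, \eqref{eq:T} holds outside a set of $\mathrm{d}\theta$--measure $Ce^{-cl^2}$. On $\mathcal{D}$ the integral over $r$ gives $26\,l$. The exceptional sets therefore contribute at most $N^Ce^{-cl^2}$ to \eqref{eq:dom2}, which proves the lemma. \hfill$\square$

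{\it Ward identity.} We use Gaussian integration by parts, in the spirit of Stein's method \cite{Stein}. Take $k$ fixed orthonormal vectors $p_a$, with $k=0$ or $k=3$. Add three auxiliary circular Gaussian vectors with covariance $1/N$, independent of each other and of $M$. We call all $n=k+3$ vectors probes, and set
\begin{equation}
 X_a=Gp_a\;,\quad r_a=\|X_a\|^2/N\;,\quad Z_{ab}=p_a^TGp_b\;.
\end{equation}
Let $f(Z)$ be a smooth complex function supported where all $|Z_{ab}|\le K$, and let $\chi$ be the indicator of that region. Define symmetric matrices $F,F'$ by
\begin{equation}
 \mathrm{d}f~=~\Tr(F\,\mathrm{d}Z)+\Tr(F'\,\mathrm{d}\bar Z)\;.
\end{equation}
For each index $d$ there are at least two Gaussian probes $p_c$ with $c\ne d$. Given $M$ and $p_d$, the corresponding entries $Z_{cd}$ are independent Gaussians of variance $r_d$. Each has modulus at most $K$ with probability at most $K^2/r_d$. Hence
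\begin{equation}\label{eq:mom}
 \Ex\big[r_d^2\,\chi\big]~\le~K^4\;,
\end{equation}
which makes all expectations below finite.

Choose a Gaussian probe $p_c$ and any $a\ne c$. We evaluate
\begin{equation}
 I~=~N\,\Ex\big[f\;p_a^T\bar M\,p_c\big]
\end{equation}
in two ways. First we integrate by parts in $p_c$, using $\partial f/\partial\bar p_{cj}=2\sum_dF'_{cd}\bar X_{dj}$ and $MX_d=p_d$. Since $\Ex|p_d^\dagger p_a-\delta_{ad}|\le N^{-1/2}$, this gives
\begin{equation}\label{eq:I1}
 I=2\,\Ex\sum_dF'_{cd}\;p_d^\dagger p_a=2\,\Ex F'_{ac}+\mathcal{O}(N^{-1/2})\;.
\end{equation}
Second, we integrate by parts in $M_{ij}$. As a function of this entry $Z$ is rational, and $f$ vanishes near its poles, so no boundary terms arise. From $\delta Z_{bd}=-X_b^T\,\delta M\,X_d$ and \eqref{eq:cov},
\begin{equation}
 I=-2N\,\Ex\sum_{bd}F_{bd}\sum_{ij}S_{ij}\,p_{ai}X_{bi}\,p_{cj}X_{dj}\;.
\end{equation}
Insert $S_{ij}=1/N+R_{ij}$. The first part gives $-2\,\Ex(ZFZ)_{ac}$. In the second part we integrate by parts in $p_{cj}$ once more. The vectors $X_b$ are holomorphic in $p_c$, so only $F$ is differentiated:
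\begin{align}\label{eq:I2}
 I~=~&-2\,\Ex(ZFZ)_{ac}\nonumber\\
 &-4\,\Ex\sum_{bde}(F_{bd})'_{ce}\;T_{p_a}(X_b,X_d,X_e)\;.
\end{align}
Here $(F_{bd})'$ is the matrix $F'$ formed from the function $F_{bd}$. It is bounded and vanishes where $\chi=0$.

Only the part of $T$ symmetric in $b$ and $d$ contributes. By polarization, this part is a finite linear combination of the values $T_{p_a}(Gw,Gw,Gw)$, where $w=\zeta_1p_b+\zeta_2p_d+\zeta_3p_e$ and $\zeta_i^4=1$. Condition on the probes and apply Lemma~2 to these vectors after normalizing them. By \eqref{eq:mom}, the event on which the lemma's bounds hold contributes $\mathcal{O}(N^{-1/2}\ln^5N)$ to \eqref{eq:I2}. On its complement we use
\begin{equation}
 |T_{p_a}(X_b,X_d,X_e)|\le\kappa\sqrt N\,\|p_a\|\,(r_br_dr_e)^{1/2}\;.
\end{equation}
H\"older's inequality with exponents $4$ and $\frac43$, together with \eqref{eq:mom}, bounds that contribution by $\mathcal{O}(\sqrt N\,N^{-1})$. Comparing \eqref{eq:I1} with \eqref{eq:I2}, we arrive at
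\begin{equation}\label{eq:Ward}
 \Ex\big[(ZFZ)_{ac}+F'_{ac}\big]~=~\mathcal{O}\big(N^{-1/2}\ln^5N\big)\;,
\end{equation}
with a constant that depends only on $\kappa$ and $f$.

{\it The limit.} The differential operator in \eqref{eq:Ward} and its complex conjugate span the generators \eqref{eq:gen} for which $B_{ac}=B_{ca}$ are the only non--zero parameters. They are root vectors of $\mathfrak{sp}(2n,\mathbb{C})$, with roots $\pm(e_a+e_c)$. The three Gaussian probes $c,c',c''$ yield
\begin{align}
 e_c-e_{c'}&=(e_c+e_{c''})-(e_{c'}+e_{c''})\;,\nonumber\\
 2e_c&=(e_c-e_{c'})+(e_c+e_{c'})\;.
\end{align}
One then obtains $e_a-e_c$ for every $a\neq c$, and from these all other roots. Two root vectors have a non--zero commutator whenever their roots add up to a root. So these operators generate the whole algebra.

Consider any subsequential limit of the law of $Z$, tested against compactly supported functions. By \eqref{eq:Ward} it is annihilated by the above vector fields, hence by their commutators, and hence by all of \eqref{eq:gen}. These fields span every tangent space and preserve $\Hua_n$. The density of the limit relative to $\Hua_n$, taken as a distribution, therefore has vanishing derivatives and is constant. The constant equals one if $Z$ is tight.

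For $k=0$, the entries of $Z$ have mean square at most $2\|G\|^2/N^2$ given $G$. They are tight by Lemma~1, so $Z$ converges to $\Hua_3$. Now approximate $G$ by a matrix of rank at most one at distance $\Lambda$. This shows that $Z$ differs from a matrix of rank at most one by entries of conditional mean square at most $2\Lambda^2/N^2$. The measure $\Hua_3$ gives no weight to matrices of such rank, so $N/\Lambda$ is tight. By Lemma~1, $v^TGv$ is then tight for every fixed unit vector $v$.

For $k=3$, the block of the fixed probes is consequently tight, by polarization. The mixed entries have conditional variance $r_a$ and are tight by \eqref{eq:tail}. Hence $Z$ converges to $\Hua_6$. This measure is invariant under permutations of the probes, so its two diagonal $3\times3$ blocks have the same law. For the Gaussian block we have just found this law to be $\Hua_3$. The other block is the matrix in Eq.~\eqref{eq:main}, and the theorem is proved. \hfill$\square$

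We return to the original normalization of $M$ and evaluate Eq.~\eqref{eq:Gamma} in three examples.

{\it Model 1.} Let the selection rules broken by the VEVs form a fixed finite Abelian group, as the space group rule of an orbifold does. Assign charges $q_j$ to $\nu_j$ and $z_a$ to $\phi^u\ell_a$, and take independent centred Gaussian couplings with
\begin{equation}
 \sigma_{ij}^2=M_\mathrm{str}^2\,\varphi(q_i+q_j)\;,\quad\Ex|Y_{aj}|^2=\psi(z_a+q_j)\;.
\end{equation}
The positive functions $\varphi$ and $\psi$ sum the squared moduli of the allowed monomials, and may be strongly hierarchical. Suppose that each charge occurs equally often among the singlets. Then \eqref{eq:sink} has a constant solution. By the law of large numbers, $M_*\Gamma$ tends to the unit matrix, with
\begin{equation}
 M_*~\simeq~\frac{M_\mathrm{str}}{\sqrt N}\,\frac{\langle\varphi\rangle^{1/2}}{\langle\psi\rangle}\;,
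\end{equation}
where the brackets denote group averages. The lepton charges have dropped out. Anarchy with many singlets is the special case of the trivial group.

In the limit, the mixing matrix is Haar distributed and independent of the masses $m_1<m_2<m_3$. The volume element for symmetric matrices contains the factor $\prod_{a<b}(m_b^2-m_a^2)\prod_a\mathrm{d}m_a^2$ \cite{anarchy}. Put $m_0=v_u^2/M_*$ and $u_a=m_a^2/(m_a^2+m_0^2)$. All powers of $1-u_a$ then cancel against \eqref{eq:Hua}, leaving the density
\begin{equation}\label{eq:Jacobi}
 180\,(u_2-u_1)(u_3-u_1)(u_3-u_2)
\end{equation}
on $0<u_1<u_2<u_3<1$. By homogeneity,
\begin{align}
 \Prob(m_1>t\,m_0)&=(1+t^2)^{-6}\;,\nonumber\\
 \Prob(m_3<t\,m_0)&=(1+t^{-2})^{-6}\;.
\end{align}
With the symmetry $u\to1-u$, the three median masses are $(0.35,\,1,\,2.86)\,m_0$.

Following \cite{Heeck}, we call the ordering normal if $r_\nu=(m_2^2-m_1^2)/(m_3^2-m_1^2)<\frac12$. Under \eqref{eq:Jacobi}, the variables $\alpha=(u_3-u_1)/(1-u_1)$ and $z=(u_3-u_2)/(u_3-u_1)$ are independent, with densities $5\alpha^4$ and $6z(1-z)$. In these variables
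\begin{equation}
 r_\nu~=~\frac{(1-z)(1-\alpha)}{1-\alpha+\alpha z}\;,
\end{equation}
so the ordering is normal for $z>(1-\alpha)/(2-\alpha)$. Its probability is
\begin{equation}
 5\int_0^1\!\mathrm{d}\alpha\,\frac{\alpha^4(4-3\alpha)}{(2-\alpha)^3}~=~500-720\ln2~\simeq~0.934\;.
\end{equation}
This gives an exact limiting value for the preference discussed in \cite{FK,Heeck}.

{\it Model 2.} In the vacua of \cite{BHLRR} the right--handed neutrinos come with both signs of \BmL. Consider $N_\pm$ singlets of charge $\pm1$, with Yukawa blocks $Y_\pm$. Let $\sigma_{ij}=M_D$ for opposite charges and $\sigma_{ij}=M_\pm$ for equal charges. We keep $\varepsilon=M_+M_-/M_D^2$ fixed as $N\to\infty$.

The solution of \eqref{eq:sink} takes two values $d_\pm$. In terms of $w=M_D^2N_+N_-d_+d_-$, the equations read $(M_\pm N_\pm d_\pm)^2=N_\pm-w$. Hence
\begin{equation}
 \Gamma~=~\sum_\pm\frac{\sqrt{N_\pm-w}}{M_\pm}\;\frac{Y_\pm Y_\pm^\dagger}{N_\pm}\;,
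\end{equation}
where $w$ is the unique root of
\begin{equation}
 (N_+-w)(N_--w)~=~\varepsilon^2w^2
\end{equation}
between $0$ and $\min N_\pm$.

For $N_+>N_-$, the coefficient of $Y_+Y_+^\dagger/N_+$ exceeds $\sqrt{N_+-N_-}/M_+$. This is the value that the unpaired singlets alone would give. Within this class of textures, many vector--like pairs therefore cannot reduce the excessive neutrino masses that were encountered in \cite{BHLRR} for an approximate \BmL\ symmetry.

For $N_+=N_-$ and $Y_-=0$, one finds $w=N_+/(1+\varepsilon)$ and
\begin{equation}
 \Gamma~=~\frac{1}{M_D}\sqrt{\frac{N_+}{1+\varepsilon}\,\frac{M_-}{M_+}}\;\;\frac{Y_+Y_+^\dagger}{N_+}\;.
\end{equation}
At fixed $N$ and small $M_\pm$ this is an inverse seesaw, with light masses proportional to $M_-$. If $N\to\infty$ is taken first, that suppression disappears for $M_+\sim M_-$.

{\it Model 3.} Holomorphy can forbid entries of $M$ to all orders, and this can change the exponent. Take $2L+1$ species of $n$ singlets each, coupled in a chain,
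\begin{align}
 W~=~&\phi^u\ell^TY\nu_1+\sum_{k=1}^L\big(\nu_k^TA_k\nu^c_k+\nu_k^{cT}B_k\nu_{k+1}\big)\nonumber\\
 &+\tfrac12\,\nu_{L+1}^TM'\nu_{L+1}\;.
\end{align}
In string units, $A_k$ and $B_k$ have independent standard complex Gaussian entries, and $M'$ is independent of them with $\sigma_{ij}=1$. The field $\nu_1$ is a Lagrange multiplier. Eliminating it with $\nu_1^c$ replaces $Y$ by $-Y(A_1^T)^{-1}B_1$, and so on along the chain. The theorem then applies to $M'$ and the final Yukawa matrix.

For a fixed vector $y$, unitary invariance shows that $\|y\|/\|A_k^{-1}y\|$ has the law of the distance from one row of $A_k$ to the span of the others. Its square $E_k$ is a unit exponential variable. The matrix $B_k$ multiplies the squared norm by $n\,(1+o(1))$. Therefore
\begin{equation}
 \Gamma_{aa}~=~\frac{n^{L-1/2}\,(1+o(1))}{E_1\cdots E_L}\,\sum_j|Y_{aj}|^2\;,
\end{equation}
with independent $E_k$. For Yukawa couplings of order one, $x=L+\frac12$. Already $L=2$ leaves the range $0<x<2$, and the exclusion of zeros in \eqref{eq:cross} cannot simply be dropped. Chains of this type are known to produce spectral singularities in Hermitian block matrices \cite{KR}.

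In summary, a seesaw with many mutually coupled singlets remembers its texture and its Yukawa couplings only through the $3\times3$ matrix $\Gamma$. Equations \eqref{eq:sink}--\eqref{eq:main} turn the estimate $M_*\propto N^{-x}$ into a formula for the scale and a complete distribution of masses, angles and phases. Two limitations should be kept in mind. Independent Gaussian coefficients are a model for the uncomputed string couplings, and we have not derived them from the worldsheet. Also, the limit is taken at fixed $\kappa$, and we have not bounded how large $N$ must be. For a strongly non--factorizing texture with $N=39$, such as may arise in the explicit orbifolds, the corrections need not be small.

\begin{thebibliography}{99}

\bibitem{seesaw}
P.~Minkowski, Phys.\ Lett.\ B {\bf 67}, 421 (1977); T.~Yanagida, in {\it Workshop on the Baryon Number of the Universe and Unified Theories} (Tsukuba, 1979); M.~Gell-Mann, P.~Ramond and R.~Slansky, in {\it Supergravity} (North Holland, 1979).

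\bibitem{BHLRR}
W.~Buchm\"uller, K.~Hamaguchi, O.~Lebedev, S.~Ramos-S\'anchez and M.~Ratz, Phys.\ Rev.\ Lett.\ {\bf 99}, 021601 (2007), hep-ph/0703078.

\bibitem{road}
O.~Lebedev {\it et al.}, Phys.\ Rev.\ D {\bf 77}, 046013 (2008), arXiv:0708.2691.

\bibitem{EL}
J.~Ellis and O.~Lebedev, Phys.\ Lett.\ B {\bf 653}, 411 (2007), arXiv:0707.3419.

\bibitem{FK}
B.~Feldstein and W.~Klemm, Phys.\ Rev.\ D {\bf 85}, 053007 (2012), arXiv:1111.6690.

\bibitem{anarchy}
L.~J.~Hall, H.~Murayama and N.~Weiner, Phys.\ Rev.\ Lett.\ {\bf 84}, 2572 (2000), hep-ph/9911341; N.~Haba and H.~Murayama, Phys.\ Rev.\ D {\bf 63}, 053010 (2001), hep-ph/0009174.

\bibitem{Heeck}
J.~Heeck, Phys.\ Rev.\ D {\bf 86}, 093023 (2012), arXiv:1207.5521.

\bibitem{BT}
Y.~Bai and G.~Torroba, arXiv:1210.2394.

\bibitem{FGM}
J.-F.~Fortin, N.~Giasson and L.~Marleau, arXiv:1609.08581; arXiv:1702.07273.

\bibitem{Sinkhorn}
R.~Sinkhorn, Ann.\ Math.\ Statist.\ {\bf 35}, 876 (1964).

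\bibitem{KR}
T.~Kr\"uger and D.~Renfrew, arXiv:2108.08811.

\bibitem{Hua}
L.~K.~Hua, {\it Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (AMS, 1963).

\bibitem{Brouwer}
P.~W.~Brouwer, Phys.\ Rev.\ B {\bf 51}, 16878 (1995), cond-mat/9501025.

\bibitem{FKN}
Y.~V.~Fyodorov, B.~A.~Khoruzhenko and A.~Nock, arXiv:1304.4368.

\bibitem{APSSS}
M.~Aizenman, R.~Peled, J.~Schenker, M.~Shamis and S.~Sodin, Commun.\ Contemp.\ Math.\ {\bf 19}, 1750028 (2017).

\bibitem{CW}
A.~Carbery and J.~Wright, Math.\ Res.\ Lett.\ {\bf 8}, 233 (2001).

\bibitem{Bregman}
L.~M.~Br\'egman, Soviet Math.\ Dokl.\ {\bf 14}, 945 (1973).

\bibitem{Barvinok}
A.~Barvinok, {\it Combinatorics and Complexity of Partition Functions} (Springer, 2016).

\bibitem{AW}
J.-M.~Aza\"{\i}s and M.~Wschebor, {\it Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009).

\bibitem{Stein}
C.~Stein, {\it Approximate Computation of Expectations} (IMS, 1986).

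\end{thebibliography}

\end{document}
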